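\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title{From steady spurt to sustained oscillations:\\
large time behavior of Johnson--Segalman channel flow with inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent\textbf{(English)} We consider the one-dimensional pressure-driven flow of a
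Johnson--Segalman fluid, the classical model of spurt. Nohel and Pego proved in 1993 that, when
inertia is small, every solution tends to a steady state. We show that this is false for general
inertia. We first prove that convergence does hold, whatever the inertia, as long as the steady
state is unique, that is, up to a critical pressure gradient $T_m$. We next show that this threshold
is asymptotically sharp. For small solvent viscosity and every pressure gradient above
$(1+o(1))T_m$, there is an interval of Reynolds numbers for which the flow has a stable
time-periodic solution, and for which some solutions with smooth data oscillate forever.
The periodic solutions bifurcate from steady states lying entirely on the increasing branches of the
flow curve. Finally, we establish a Hopf bifurcation for the inertialess piston-driven flow.

\medskip
\noindent\textbf{(Français)} Nous étudions l'écoulement unidimensionnel d'un fluide de
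Johnson--Segalman sous gradient de pression imposé. Nohel et Pego ont démontré en 1993 que toute
solution tend vers un état stationnaire lorsque l'inertie est faible. Nous montrons que ce n'est
plus vrai en général. La convergence a lieu, quelle que soit l'inertie, jusqu'au gradient critique
$T_m$ où cesse l'unicité de l'état stationnaire. En revanche, pour une faible viscosité du solvant
et tout gradient supérieur à $(1+o(1))T_m$, il existe un intervalle de nombres de Reynolds pour
lesquels l'écoulement admet une solution périodique stable. Nous établissons enfin une bifurcation
de Hopf pour l'écoulement sans inertie à débit imposé.
\end{abstract}

\section{Introduction}

This article deals with shear flows of viscoelastic fluids whose steady shear stress is a
nonmonotone function of the shear rate. Such laws are used to explain spurt, the sudden increase
in the throughput of a polymer melt at a critical pressure gradient, as well as shear banding in
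micellar solutions. The reference model is the Johnson--Segalman fluid \cite{JS} with a Newtonian
solvent, whose channel flow was investigated in \cite{KM,MNP1,MNP2}. It depends on a viscosity ratio
$\e$, a pressure gradient $f$, and the ratio $\alpha$ of the Reynolds number to the Deborah number.
In the nonmonotone range it has a continuum of steady states, with discontinuous shear rates.

Global existence, and stability under restrictions on the parameters, are due to Guillopé and Saut
\cite{GS}. For $\alpha=0$ the problem splits into planar systems, which were analyzed by Malkus,
Nohel and Plohr \cite{MNP2} and have no periodic orbits. Nohel, Pego and Tzavaras \cite{NPT}
treated a simplified model with a single stress variable, which has a Lyapunov functional. They
proved that all solutions converge to steady states and that the steady states on the increasing
branches of the flow curve are stable. Nohel and Pego \cite{NP} then obtained both conclusions for
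the Johnson--Segalman system itself, provided $\alpha$ is small. To our knowledge, it has remained
open whether this restriction can be removed.

The numerical studies \cite{GV,FGV} of one-dimensional Couette and Poiseuille flows point towards a
positive answer. They found instability only when part of the profile lies on the decreasing branch,
and all computed solutions converged. Known mechanisms for unsteady banded flow involve
two-dimensional perturbations of the interface \cite{Re,WF}, or an additional structural variable
\cite{FO}. Closer to our subject, persistent oscillations were reported in \cite{MNP3} in
simulations with $\alpha=0$ and prescribed flow rate, and were attributed to a Hopf bifurcation.
We do not know of a proof of such a bifurcation for the full system.

We show here that both conclusions of \cite{NP} fail for general $\alpha$. For small $\e$ we also
determine, up to a factor $1+o(1)$, the pressure gradients for which convergence holds for all
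$\alpha$.

\subsection{The model}

By symmetry we consider one half of the channel, with centerline $x=0$ and wall $x=1$. The velocity
$v$, the polymer shear stress $\sigma$ and the normal stress variable $Z$ satisfy
\begin{equation}\label{JS}
\left\{\begin{aligned}
&\alpha v_t=(\sigma+\e v_x)_x-f,\\
&\sigma_t=Zv_x-\sigma,\qquad Z_t=1-Z-\sigma v_x,&&0<x<1,\ t>0,\\
&(\sigma+\e v_x)(0,t)=0,\qquad v(1,t)=0,
\end{aligned}\right.
\end{equation}
where $\alpha,\e,f>0$. This is the system of \cite{MNP2,NP}. Our $Z$ is denoted by $Z+1$ there, and
we have normalized the width and the orientation so that the steady total stress is $fx$. We set
\[
p=v_x,\qquad T=\sigma+\e p,\qquad S=T-fx,\qquad \zeta=Z+i\sigma .
\]
Then \eqref{JS} becomes
\begin{equation}\label{Sform}
S_t=\frac{\e}{\alpha}S_{xx}+Zp-\sigma,\qquad \zeta_t=(ip-1)\zeta+1,\qquad S(0,t)=S_x(1,t)=0,
\end{equation}
with $p=(S+fx-\sigma)/\e$. The velocity is recovered as $v=-\int_x^1p$, and $\alpha v_t=S_x$.
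In terms of the strain $\gamma(t)=\int_0^tp$, the stress obeys the law with fading memory
\begin{equation}\label{memory}
\zeta(t)=e^{-t+i\gamma(t)}\zeta(0)+\int_0^te^{i(\gamma(t)-\gamma(t-a))}e^{-a}\,da .
\end{equation}

\subsection{Functional setting and notation}

We regard \eqref{Sform} as a semilinear equation for $(S,\sigma,Z)$ in the sense of
\cite[Chapter 3]{He}, with
\[
X=L^2\times L^\infty\times L^\infty,\qquad
X^{1/2}=\{S\in H^1;\ S(0)=0\}\times L^\infty\times L^\infty .
\]
The lower order terms form a polynomial map from $X^{1/2}$ to $X$, so the problem is locally well
posed in $X^{1/2}$. By \eqref{memory},
\begin{equation}\label{zbound}
|\zeta(x,t)|\le e^{-t}|\zeta(x,0)|+1-e^{-t}.
\end{equation}
Hence $S$ solves a linear equation with bounded coefficients, and all solutions are global.
By a solution we always mean a solution with data in $X^{1/2}$.
The $L^r$ norm is denoted by $\|\cdot\|_r$, and a bar denotes complex conjugation.

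\subsection{Steady states and inertialess problem}

The steady states are given by $S=0$ and $\zeta_e=(1-ip_e)^{-1}$, where $p_e$ is any measurable
function such that
\[
W(p_e(x))=fx,\qquad W(p):=\e p+\frac{p}{1+p^2}.
\]
If $\e\ge1/8$, the flow curve $W$ is increasing and we put $T_m=\infty$. If $\e<1/8$, then $W$ has
one local maximum and one local minimum on $(0,\infty)$, and we denote by $T_m$ its value at the
latter. We have $T_m\sim2\sqrt\e$ as $\e\to0$. In both cases, the steady state is unique if and only
if $f\le T_m$. We call a steady state \emph{admissible} if $\operatorname{ess\,inf}W'(p_e)>0$.

When $\alpha=0$, the momentum equation reduces to $T=fx$. If the flow rate $\Phi=\int_0^1xp\,dx$ is
prescribed instead of $f$, we obtain the piston-driven problem of \cite{MNP3}:
\begin{equation}\label{piston}
\zeta_t=(ip-1)\zeta+1,\qquad \e p=f(t)x-\sigma,\qquad f(t)=3\e\Phi+3\int_0^1x\sigma\,dx .
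\end{equation}
This is an ordinary differential equation in $L^\infty(0,1;\mathbb C)$.

\subsection{Main results}

Our first result is that inertia cannot prevent convergence when the steady state is unique.

\begin{thm}\label{thm1}
Let $\e>0$ and $0<f\le T_m$. For every $\alpha>0$ and every solution of \eqref{JS}, the triple
$(v,\sigma,Z)(t)$ converges in $L^2(0,1)$ to the steady state as $t\to\infty$.
\end{thm}

Our main result shows that, for small $\e$, this fails for essentially all other values of $f$.

\begin{thm}\label{thm2}
For each $\eta\in(0,1)$ there exists $\e_0>0$ with the following property. If $0<\e<\e_0$ and
$f\ge(1+\eta)T_m$, then there exist an admissible steady state with at most three jumps, and numbers
$0<\alpha_c<\alpha_1$, such that the following holds for all $\alpha\in(\alpha_c,\alpha_1)$.

\smallskip
(i) The steady state is linearly unstable.

\smallskip
(ii) Problem \eqref{Sform} has a nonconstant time-periodic solution $(S^*,\zeta^*)$, which is
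orbitally exponentially stable in $X^{1/2}$.

\smallskip
(iii) There exists $r>0$ such that, for any solution whose data satisfy
\begin{equation}\label{data}
\|\zeta(0)\|_\infty\le1,\qquad \|S(0)-S^*(0)\|_{H^1}+\|\zeta(0)-\zeta^*(0)\|_1<r,
\end{equation}
neither $v(t)$ nor $T(t)$ has a limit in $L^2(0,1)$ as $t\to\infty$. Condition \eqref{data} is
satisfied by some $C^\infty$ data.
\end{thm}

The same mechanism operates without inertia when the flow rate is prescribed.

\begin{thm}\label{thm3}
For all sufficiently small $\e$, problem \eqref{piston} has a smooth family of admissible steady
states with one jump, parametrized by $\Phi$, which undergoes a Hopf bifurcation. In particular,
\eqref{piston} has nonconstant time-periodic solutions for suitable $\Phi$.
\end{thm}

\begin{rem}
(i) The proof locates the bifurcation in Theorem~\ref{thm2}. If $f\le10\sqrt\e$, then
$\alpha_c=\frac{\pi^2\e}{4P^2}(1+O(\e^{1/2}))$, where $P>1$ and $P+P^{-1}=f/\sqrt\e$.
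If $f>10\sqrt\e$, then $\alpha_c=(\pi f/15)^2(1+O(\e^{1/4}))$. In particular, the smallness
condition on $\alpha$ in \cite{NP} cannot be uniform in $\e$ and $f$.

(ii) Some restriction on $\e$ is needed in Theorem~\ref{thm2}(i). For $\e\ge(\sqrt2-1)/4$, all
admissible steady states are linearly stable for all $\alpha$; see Remark~\ref{rem-passive}.

(iii) We do not determine the full set of parameters for which convergence fails, nor the direction
of the bifurcation in Theorem~\ref{thm3}.
\end{rem}

\subsection{Organisation and main ideas of the proofs}

Theorem~\ref{thm1} is proved in Section~\ref{SecEn} by an energy estimate. The energy method was
applied to this system in \cite{GS}. We use a weight, depending on the steady state, for which the
dissipation is positive exactly in the uniqueness range.

The steady states of Theorem~\ref{thm2} are constructed in Section~\ref{SecSS}. They contain a thin
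layer with high shear rate next to a region with low shear rate. For small $\e$ this region is almost
elastic, and its lowest frequency can be tuned by $\alpha$. In the layer, $\zeta$ rotates with
angular velocity $p_e$. At frequencies slightly below $p_e$ the layer supplies energy to an imposed
oscillation, although $W'(p_e)>0$. This local effect is known in the physics of semiconductor
superlattices, where the equation for $\zeta$ also occurs, under the name of Bloch gain \cite{KSS}.

In Section~\ref{SecRes} we reduce the linearized problem to a scalar equation. In
Section~\ref{SecSpec} we show that one pair of eigenvalues crosses the imaginary axis when the two
frequencies match. Two energy identities exclude all other unstable eigenvalues.

The direction of the bifurcation is found in Section~\ref{SecHopf}. The difficulty is that the cubic
coefficient of the normal form tends to zero with $\e$. We identify its leading term with a multiple
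of the power dissipated by the critical mode outside the layer, and this gives its sign.
Sections~\ref{SecSmooth} and~\ref{SecPiston} contain the proofs of Theorem~\ref{thm2}(iii) and
Theorem~\ref{thm3}.

\section{Energy estimate and convergence (proof of Theorem~\ref{thm1})}\label{SecEn}

Given a steady state $(v_e,\zeta_e)$, we set
\[
r=|\zeta_e|=(1+p_e^2)^{-1/2},\qquad n=\zeta_e/r,\qquad b=\e-\tfrac12r(1-r).
\]

\begin{prop}\label{prop-energy}
For any solution, the differences $V=v-v_e$, $\xi=V_x$ and $z=\zeta-\zeta_e$ satisfy, for $t>0$,
\begin{equation}\label{energy}
\frac{d\cE}{dt}=-\int_0^1\Bigl(\frac1r\Bigl|z+\frac{ir}{2}(1-n)\xi\Bigr|^2+b\,\xi^2\Bigr)dx,
\qquad \cE:=\frac12\int_0^1\Bigl(\alpha V^2+\frac{|z|^2}{r}\Bigr)dx .
\end{equation}
If $f\le T_m$, then $b>0$ almost everywhere.
\end{prop}

\begin{proof}
We have $\alpha V_t=S_x$, $S=\e\xi+\re(i\bar z)$ and $z_t=(ip-1)z+i\xi\zeta_e$. Since $S(0)=V(1)=0$,
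\begin{equation}\label{kin}
\frac\alpha2\frac{d}{dt}\|V\|_2^2=-\int_0^1\bigl(\e\xi^2+\xi\re(i\bar z)\bigr)dx,\qquad
\partial_t\frac{|z|^2}{2r}=-\frac{|z|^2}{r}+\xi\re(in\bar z).
\end{equation}
As $\re n=r$, we have $|1-n|^2=2(1-r)$, and \eqref{energy} follows by completing the square.

Next, with $a=\e/r^2$, we compute
\[
(1+p_e^2)(1+p^2)\bigl(W(p)-W(p_e)\bigr)=(p-p_e)(ap^2-p_ep+a+1).
\]
The quadratic factor has discriminant $r^{-2}-(2a+1)^2$, which is negative if and only if $b>0$.
Thus $b(x)>0$ if and only if $p_e(x)$ is the only real root of $W(p)=fx$ and is simple.
When $f\le T_m$ this holds for all $x$, with at most one exception.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Proposition~\ref{prop-energy}, $\cE$ is nonincreasing and the dissipation is integrable in time.
Hence, for each $b_0>0$,
\[
\int_t^{t+1}\!\!\int_{\{b\ge b_0\}}(\xi^2+|z|^2)\to0\quad\text{as }t\to\infty .
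\]
By \eqref{zbound}, $z$ is bounded. The first identity in \eqref{kin} then gives
$\int_t^{t+1}\|\xi\|_2^2\le C$, with $C$ independent of $t$. Using $|V|\le\|\xi\|_1$ and the
Cauchy--Schwarz inequality on the set $\{b<b_0\}$, we deduce that
$\limsup_{t\to\infty}\int_t^{t+1}\cE\le C\,|\{b<b_0\}|$. Letting $b_0\to0$, we obtain $\cE(t)\to0$.
\end{proof}

\section{Steady states and rescaling}\label{SecSS}

We set $\delta=\sqrt\e$. From here to the end of Section~\ref{SecHopf}, the positive constants $c,C$
and those implied by $O(\cdot)$ depend only on $\eta$, and $\delta$ is small in terms of $\eta$.
In particular $f\ge(2+\eta)\delta$. We distinguish two cases, and define
\[
\begin{array}{llllll}
\text{Case I }(f\le10\delta):&F=f/\delta,&L=1,&\ell=1,&\theta=\pi/2,&\rho=\delta;\\[1mm]
\text{Case II }(f>10\delta):&F=5/2,&L=f/(F\delta)>4,&\ell=3,&\theta=\pi/3,&\rho=\delta^{1/2}.
\end{array}
\]
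Let $P>1$ be given by $P+P^{-1}=F$, and put $\kappa_*=\theta/P$. Then $P$ stays in a compact subset
of $(1,\infty)$. In Case II, $P=2$ and $\kappa_*=\pi/6$.

We take $Lx$ as new space variable and still call it $x$, so that the steady stress is $\delta Fx$
on $(0,L)$. We divide this interval into a thin layer, an elastic region and an outer band:
\[
J=(1-\delta,1),\qquad K=(0,\ell)\setminus J,\qquad H=(\ell,L).
\]
The set $H$ is empty in Case I. We let $p_e(x)$ be the smallest root of $W(p)=\delta Fx$ on $K$,
and the largest root on $J\cup H$. We then set
\[
t=\delta s,\quad \alpha=\kappa^2\delta^2L^2,\quad S=\delta u,\quad \sigma=\sigma_e+\delta y,\quad
Z=Z_e+\delta w,\quad p=p_e+q/\delta .
\]
Thus $q=u-y$, and \eqref{Sform} is equivalent to
\begin{equation}\label{scaled}
\left\{\begin{aligned}
q_s&=\delta\kappa^{-2}u_{xx},\qquad u(0)=u_x(L)=0,\\
y_s&=-\delta y+Aq+\Pi w+wq,\\
w_s&=-\delta w-Bq-\Pi y-yq,
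\end{aligned}\right.
\end{equation}
where
\[
\Pi=\delta p_e,\qquad A=\frac{Z_e}\delta=\frac{\delta}{\delta^2+\Pi^2},\qquad
B=\frac{\sigma_e}\delta=\frac{\Pi}{\delta^2+\Pi^2}.
\]
Note that $\Pi B=1-\delta A$, and that the steady equation reads $\Pi+B=Fx$.

\begin{lem}\label{lem-coef}
Let $d:=\delta^2+\Pi^2+2\delta A-1=(1+p_e^2)W'(p_e)$. Then
\[
\begin{array}{lllll}
\text{on }K:&\Pi=O(\delta^2),&\delta A=1+O(\delta^2),&B=O(1),&d=1+O(\delta^2);\\[1mm]
\text{on }J:&\Pi=P+O(\delta),&0<A\le\delta,&B=P^{-1}+O(\delta),&d=P^2-1+O(\delta);\\[1mm]
\text{on }H:&\frac73x\le\Pi\le\frac52x,&0<A\le\delta,&0<B\le\Pi^{-1},&d\ge\Pi^2-1.
\end{array}
\]
In particular, the steady state is admissible.
\end{lem}

\begin{proof}
Since $W(p)\ge p/2$ on $[0,1]$, we have $0\le p_e\le20\delta$ on $K$. On $J$, the estimate of $\Pi$
follows from the implicit function theorem, $P$ being the largest root of $\Pi+\Pi^{-1}=F$ and a
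simple one. On $H$, it follows from $\Pi+B=\frac52x$ and from the inequality
$\frac73x+\frac3{7x}<\frac52x$ for $x\ge3$. The other estimates are direct consequences.
\end{proof}

We write \eqref{scaled} as $U_s=\cL U+\cN(U,U)$ for $U=(u,y,w)$, where $\cL=\cL_\kappa$ is linear and
$\cN$ is bilinear and symmetric. With the notation $[j,g,k]:=(j+g,g,k)$, we have
\[
U=[q,y,w],\qquad \cN(U,U)=[0,wq,-yq].
\]
The operator $-\cL$ is sectorial in $X$, since its lower order part is bounded from $X^{1/2}$ to $X$.

\section{Resolvent operator}\label{SecRes}

For $\lambda\in\mathbb C$ we set
\[
\mu=\lambda+\delta,\qquad N=\mu^2+\Pi^2,\qquad D=N+A\mu-\Pi B=\lambda^2+(2\delta+A)\lambda+d,
\]
\[
M=\frac{N}{\delta D},\qquad Q=\kappa^2\lambda M .
\]
The equation $(\lambda-\cL)U=[j,g,k]$ reads
\[
\lambda q-\delta\kappa^{-2}u''=j,\qquad \mu y-Aq-\Pi w=g,\qquad \mu w+Bq+\Pi y=k,
\]
where $'=\partial_x$. Whenever $1/D\in L^\infty$, it is equivalent to $y=u-q$,
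\begin{equation}\label{qw}
q=\frac{Nu-\mu g-\Pi k}{D},\qquad w=\frac{-(A\Pi+B\mu)u+(B-\Pi)g+(\mu+A)k}{D},
\end{equation}
and
\begin{equation}\label{scalar}
-u''+Qu=R,\qquad u(0)=u'(L)=0,
\end{equation}
with
\begin{equation}\label{defR}
R=\frac{\kappa^2}{\delta}\Bigl(j+\lambda\,\frac{\mu g+\Pi k}{D}\Bigr).
\end{equation}
Let $\chi$ be the solution of $\chi''=Q\chi$ with $\chi(0)=0$ and $\chi'(0)=1$.

For fixed parameters, the coefficients $2\delta+A$ and $d$ range over a compact subset of
$(0,\infty)$. Therefore $1/D\in L^\infty$ in some half-plane $\re\lambda>-\gamma_0$ with
$\gamma_0>0$. There, the spectrum of $\cL$ consists of the zeros of the holomorphic function
$\lambda\mapsto\chi'(L)$, which equals $1$ at $\lambda=0$. These are geometrically simple
eigenvalues. By sectoriality,
\begin{equation}\label{finite}
\text{the spectrum of $\cL$ in $\{\re\lambda\ge-\gamma_0/2\}$ is a finite set of nonzero eigenvalues.}
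\end{equation}

We need estimates which are uniform in $\delta$ and $L$. Let $\Lambda$ be the union of the discs with
centers $iP$, $2iP$ and radius $r_0\le1/10$, where $r_0=r_0(\eta)$ is so small that
$|\lambda^2+P^2-1|\ge1/2$ on $\Lambda$. We always assume $|\kappa-\kappa_*|\le\kappa_*/10$. In the
statements concerning $\lambda\in\Lambda$, we allow $\kappa$ to be complex. We define
\[
Y(\lambda)=\frac{\lambda^2+P^2}{\lambda^2+P^2-1},\qquad
\Delta_0(\lambda,\kappa)=\begin{cases}
\cosh\kappa\lambda+\kappa Y\sinh\kappa\lambda&\text{in Case I},\\
\sinh3\kappa\lambda+\kappa Y\sinh\kappa\lambda\,\sinh2\kappa\lambda&\text{in Case II}.
\end{cases}
\]

\begin{prop}\label{prop-res}
(i) There is a holomorphic function $\Delta(\lambda,\kappa)=\Delta_0(\lambda,\kappa)+O(\rho)$ such
that, for $\lambda\in\Lambda$, problem \eqref{scalar} with $R=0$ has a nontrivial solution if and
only if $\Delta(\lambda,\kappa)=0$.

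\smallskip
(ii) If $|\lambda-2iP|+|\kappa-\kappa_*|\le c$, then any solution of \eqref{scalar} satisfies
$\|u\|_\infty\le C\|R\|_1$.
\end{prop}

We prepare two lemmas, which will also serve in the next sections. The first one describes $M$.
The sign of $\re M$ tells whether the fluid at a given point absorbs or supplies energy.

\begin{lem}\label{lem-M}
(i) If $\re\lambda\ge0$ or $\lambda\in\Lambda$, then $M=\frac{\mu}{1+\delta\mu}(1+O(\delta^2))$ on
$K$. If $\re\lambda\ge0$, then $\re M>0$ on $K$.

\smallskip
(ii) Let $\re\lambda\ge0$. Then $\re(\lambda M)\ge-\Pi^{-2}$ on $J\cup H$. At any point of $J\cup H$
where $\re M\le0$, we have
\begin{equation}\label{active}
|N|^2\le\re\bigl((\Pi B-A\mu)\bar N\bigr),\qquad\text{hence}\quad |N|\le1+\delta|\mu| .
\end{equation}

(iii) If $\lambda\in\Lambda$, then $\delta M=Y(\lambda)+O(\delta)$ on $J$ and $|\delta M-1|\le1/10$
on $H$. If $\lambda\in\Lambda\cup\{0\}$, the coefficients of $u,g,k$ in \eqref{qw} are $O(1)$ on
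$J\cup H$.
\end{lem}

The second lemma shows that the outer band acts on $(0,3)$ nearly as a stress-free boundary.

\begin{lem}\label{lem-H}
Consider Case II, and let $-u''+Qu=R$ in $H$ with $u'(L)=0$.

\smallskip
(i) Let $\lambda\in\Lambda$ and $h=|u'(3)|+\|R\|_{L^1(H)}$. Then
\[
\|u\|_{L^\infty(H)}\le C\rho h,\qquad \delta^{-1}\|u\|^2_{L^2(H)}\le C\rho h^2 .
\]
If $R=0$, then also $\delta^{-1}\|u\|^2_{L^2(H)}\ge c\rho h^2$.

\smallskip
(ii) Let $\re\lambda\ge0$, $\kappa$ be real and $R=0$. Then
\begin{equation}\label{hardy}
\re(u'\bar u)(x_1)+\int_{x_1}^L\Bigl|u'-\frac u{2x}\Bigr|^2dx\le\frac{|u(x_1)|^2}{6},
\qquad 3\le x_1\le L .
\end{equation}
If moreover $|\lambda|\ge10$, then $\re\bigl(\lambda^{-1}u'(3)\bar u(3)\bigr)\le0$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem-M}]
(i) Since $|\mu|\ge\delta$, Lemma~\ref{lem-coef} gives $N=\mu^2(1+O(\delta^2))$ and
$\delta D=\mu(1+\delta\mu+O(\delta^2))$. As $|1+\delta\mu|\ge1/2$, the expansion follows.
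For $\re\lambda\ge0$, the positivity of $\re M$ is a consequence of
\begin{equation}\label{reM}
\re\frac{\mu}{1+\delta\mu}=\frac{\re\mu+\delta|\mu|^2}{|1+\delta\mu|^2}
\ge\frac\delta2\Bigl|\frac{\mu}{1+\delta\mu}\Bigr| .
\end{equation}

(ii) Set $a_1=2\delta+A$ and $a_2=1-2\delta A+Aa_1\ge1/2$. A direct computation gives
\[
\delta\lambda M=\lambda-A+\frac{a_2\lambda+Ad}{\lambda^2+a_1\lambda+d}.
\]
The last fraction is holomorphic for $\re\lambda\ge0$ and vanishes at infinity. At $\lambda=i\omega$,
its real part has the sign of $Ad^2+(a_1a_2-Ad)\omega^2$. This is nonnegative because
$Ad\le\delta\le a_1a_2$. By the minimum principle, $\re(\lambda M)\ge-A/\delta\ge-\Pi^{-2}$.
The first inequality in \eqref{active} is just $\re(D\bar N)\le0$.

\smallskip
(iii) On $J$ we have $N=\lambda^2+P^2+O(\delta)$ and $D=\lambda^2+P^2-1+O(\delta)$. On $H$ we have
$|N-\Pi^2|\le18$, $|D-N|\le2$ and $\Pi^2\ge49$, so that $|D|\ge\max(29,\Pi^2/2)$.
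The assertions follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-H}]
(i) All norms are taken over $H$. By Lemma~\ref{lem-M}(iii), $\im Q\ge|Q|/2$ and
$c\le\delta|Q|\le C$ on $H$. We multiply the equation by $\bar u$, integrate, and take first the
imaginary and then the real part. This yields
\[
E:=\|u'\|_2^2+\delta^{-1}\|u\|_2^2\le Ch\|u\|_\infty .
\]
Since $|H|\ge1$, we also have $\|u\|_\infty^2\le\|u\|_2^2+2\|u\|_2\|u'\|_2\le2\rho E$. The upper
bounds follow. If $R=0$, interpolation on $(3,3+\rho)$ gives the lower bound:
\[
|u'(3)|^2\le C\bigl(\rho^{-3}\|u\|_2^2+\rho\|u''\|_2^2\bigr)\le C\rho^{-3}\|u\|_2^2 .
\]

(ii) By Lemmas~\ref{lem-coef} and \ref{lem-M}(ii), $\re Q\ge-1/(4x^2)$. Hence
\[
\Bigl(\re(u'\bar u)-\frac{|u|^2}{2x}\Bigr)'
=\Bigl|u'-\frac u{2x}\Bigr|^2+\Bigl(\re Q+\frac1{4x^2}\Bigr)|u|^2\ge\Bigl|u'-\frac u{2x}\Bigr|^2,
\]
and we obtain \eqref{hardy} by integration.

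Now let $|\lambda|\ge10$ and $u\not\equiv0$. On $[3,3.1]$ we have $\Pi^2\le61$, so that
$|N|\ge0.39|\mu|^2$ and $|D-N|\le0.02|\mu|^2$. On this interval we may thus write
\[
Q=\beta^2(1+e_0),\qquad |e_0|\le\tfrac1{10},\qquad \beta=\kappa\sqrt{\lambda/\delta},\qquad
|\arg\beta|\le\tfrac\pi4,\qquad |\beta|\ge\delta^{-1/2}.
\]
The functions $u_\pm=u\pm u'/\beta$ have no common zero, and they satisfy
\[
u_\pm'=\pm\beta u_\pm\pm\tfrac12\beta e_0(u_++u_-).
\]
Let $\tau=|u_+/u_-|\in[0,\infty]$. At a point where $\tau\ge10$ we would have $u'/u=\beta(1+e_1)$
with $|e_1|\le2/9$. Then $\re(u'/u)\ge|\beta|/3$, contradicting \eqref{hardy}. So $\tau<10$
everywhere. On the other hand, at the points of $[3,3.1]$ where $\tau\ge1/10$,
\[
(\log\tau)'\ge|\beta|\Bigl(\sqrt2-\frac{(1+\tau)^2}{20\tau}\Bigr)\ge\frac{|\beta|}2 .
\]
If $\tau(3)\ge1/10$, then $\tau$ would reach $10$ before $x=3.1$, since $\delta$ is small. Therefore
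$\tau(3)<1/10$, and $u'(3)=-\beta(1+e_2)u(3)$ with $|e_2|\le2/9$. As
$|\arg(\beta/\lambda)|\le\pi/4$, the last assertion follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-res}]
(i) By Lemma~\ref{lem-M}, $Q=\kappa^2\lambda^2+O(\delta)$ on $K$ and
$\delta Q=\kappa^2\lambda Y+O(\delta)$ on $J$. In particular $\|Q\|_{L^1(0,\ell)}\le C$, so $\chi$ is
bounded in $C^1([0,\ell])$ by Gronwall's lemma. Across $J$, the function $\chi$ changes by
$O(\delta)$ and $\chi'$ changes by $\kappa^2\lambda Y\chi(1)+O(\delta)$. Solving the equation on $K$
up to errors $O(\delta)$, we find
\begin{equation}\label{shoot}
\chi'(1)=\Delta_0+O(\delta)\ \text{ in Case I},\qquad
\kappa\lambda\chi(3)=\Delta_0+O(\delta)\ \text{ in Case II}.
\end{equation}
In Case I we take $\Delta=\chi'(1)$. In Case II, by Lemma~\ref{lem-H}(i), the problem $\psi''=Q\psi$
in $H$, $\psi'(3)=1$, $\psi'(L)=0$ has a unique solution. It is holomorphic in $(\lambda,\kappa)$
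and $\psi(3)=O(\rho)$. We take $\Delta=\kappa\lambda(\chi(3)-\psi(3)\chi'(3))$.

\smallskip
(ii) By Gronwall's lemma, $u=u'(0)\chi+O(\|R\|_1)$ in $C^1([0,\ell])$. We combine this with
\eqref{shoot}, and with $u'(1)=0$ in Case I or Lemma~\ref{lem-H}(i) in Case II. We get
\[
(|\Delta_0|-C\rho)\,|u'(0)|\le C\|R\|_1 .
\]
Now $\Delta_0(2iP,\kappa_*)$ equals $-1$ in Case I and $\frac34\kappa_*Y(2iP)\ne0$ in Case II. This
bounds $u$ in $C^1([0,\ell])$, and Lemma~\ref{lem-H}(i) gives the bound on $H$.
\end{proof}

\section{Spectrum of the linearized operator}\label{SecSpec}

We set
\[
\phi_*(x)=\frac{\sin\theta x}{\sin\theta},\qquad
m=\int_0^\ell\phi_*^2\,dx=\begin{cases}1/2&\text{in Case I},\\2&\text{in Case II}.\end{cases}
\]

\begin{prop}\label{prop-spec}
There exist real numbers $\kappa_c=\kappa_*+O(\rho)$ and $\Omega=P+O(\rho)$ such that, for
$\kappa=\kappa_c$:

\smallskip
(i) $i\Omega$ is an eigenvalue of $\cL$, and it continues to a branch of eigenvalues
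$\lambda(\kappa)$ with $\re\lambda'(\kappa_c)>0$;

\smallskip
(ii) apart from $\pm i\Omega$, the spectrum lies in a half-plane $\re\lambda\le-\gamma_1<0$;

\smallskip
(iii) the eigenvalue $i\Omega$ is algebraically simple.
\end{prop}

\begin{proof}
\textbf{Step 1.} \emph{The critical eigenvalue.}
We have $Y(iP)=0$ and $Y'(iP)=-2iP$. Hence $\Delta_0(iP,\kappa_*)=0$ and, at this point,
$(\partial_\lambda\Delta_0,\partial_\kappa\Delta_0)$ equals $(i\kappa_*(1-2iP),-P)$ in Case I and
$(-3\kappa_*(1-iP/2),-3iP)$ in Case II. So $\Delta_0$ has a branch of simple zeros
$\lambda_0(\kappa)$ through $iP$ and, in both cases,
\[
\lambda_0'(\kappa_*)=-\frac{iP}{\kappa_*}\,\frac{m}{m-iP},\qquad
\re\lambda_0'(\kappa_*)=\frac{mP^2}{\kappa_*(m^2+P^2)}>0 .
\]
We apply Proposition~\ref{prop-res}(i), Rouché's theorem and Cauchy's estimates. There exists
$r_1=r_1(\eta)>0$ such that, for $|\kappa-\kappa_*|\le c$, the function $\Delta(\cdot,\kappa)$ has
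exactly one zero $\lambda(\kappa)$ in the disc $|\lambda-iP|<r_1$. Moreover
$\lambda=\lambda_0+O(\rho)$ in $C^1$. This provides $\kappa_c$ and $\Omega$, and proves (i).

\smallskip
\textbf{Step 2.} \emph{A priori localization of the other eigenvalues.}
By \eqref{finite} and Step 1, assertion (ii) will follow if we show that, for $\kappa=\kappa_c$ and
$\delta$ small, there is no eigenvalue with
\begin{equation}\label{bad}
\re\lambda\ge0,\qquad \im\lambda\ge0,\qquad |\lambda-iP|\ge r_1 .
\end{equation}
Suppose that such eigenvalues exist along a sequence $\delta\to0$, with $f$ depending on $\delta$.
We omit the index and pass freely to subsequences. We may assume that the same case occurs throughout
and that $P$ converges; its limit is still denoted by $P$. Let $u\not\equiv0$ solve \eqref{scalar}
with $R=0$. For $x_1\le L$, multiplication by $\bar u$ gives the two identities
\begin{align}
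\re(\lambda^{-1})\int_0^{x_1}|u'|^2+\kappa^2\int_0^{x_1}\re M\,|u|^2
&=\re\bigl(\lambda^{-1}u'\bar u\bigr)(x_1),\label{id1}\\
\int_0^{x_1}\bigl(|u'|^2+\re Q\,|u|^2\bigr)&=\re(u'\bar u)(x_1).\label{id2}
\end{align}
By \eqref{id1} with $x_1=L$ and Lemma~\ref{lem-M}(i), $\re M$ is negative somewhere in $J\cup H$.
We may assume that one of the following alternatives holds along the whole sequence.

\smallskip
(a) \emph{$\re M\le0$ somewhere in $J$.} By \eqref{active}, $\lambda$ is bounded, and we may assume
$\lambda\to\lambda_\infty$ with
\begin{equation}\label{disc}
|\lambda_\infty^2+P^2|^2\le\re(\lambda_\infty^2+P^2).
\end{equation}
In particular $\lambda_\infty\ne0$, because $P>1$.

\smallskip
(b) \emph{$\re M>0$ on $J$.} Then we are in Case II, and \eqref{active} holds at a point where
$\Pi\ge7$. Thus $\liminf|\lambda|\ge\sqrt{48}$. Moreover, \eqref{id1} with $x_1=3$ and
Lemma~\ref{lem-H}(ii) show that $|\lambda|<10$. So we may assume $\lambda\to\lambda_\infty$ with
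$6<|\lambda_\infty|\le10$.

\smallskip
\textbf{Step 3.} \emph{Passage to the limit.}
Let $I=(0,1)$ in Case I and $I=(0,4)$ in Case II, and normalize $u$ by $\|u\|_{L^2(I)}=1$.
By Lemma~\ref{lem-M}, $Q\to\kappa_*^2\lambda_\infty^2$ uniformly on $K$, and $\re Q\ge-C$ on $J$.
We use \eqref{id2} with $x_1=\ell$. Its right hand side vanishes in Case I, and is controlled by
\eqref{hardy} in Case II. Together with the trace inequality, this bounds $u$ in $H^1(I)$. So $u$
converges, weakly in $H^1(I)$ and uniformly, to some $u_\infty\not\equiv0$ with $u_\infty(0)=0$.

In Case II, $\Pi$ converges uniformly on $[3,4]$ to a strictly increasing function. Hence, away from
at most two points of $[3,4]$, $N/D$ converges locally uniformly to a nonvanishing function.
Passing to the limit in $\delta u''=\kappa^2\lambda(N/D)u$, in the sense of distributions, we get
$u_\infty=0$ on $[3,4]$.

Under alternative (a), it follows from \eqref{id2}, \eqref{hardy} and Poincaré's inequality that
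\[
\theta^2\int_0^\ell|u_\infty|^2\le\int_0^\ell|u_\infty'|^2
\le-\kappa_*^2\re(\lambda_\infty^2)\int_0^\ell|u_\infty|^2 .
\]
Since $\theta=\kappa_*P$, this means that $\re(\lambda_\infty^2+P^2)\le0$. By \eqref{disc} we get
$\lambda_\infty=iP$, which contradicts \eqref{bad}.

Under alternative (b), we have $\delta M\to Y(\lambda_\infty)$ on $J$ and
$\re Y(\lambda_\infty)>0$. The limit solves $u_\infty''=\kappa_*^2\lambda_\infty^2u_\infty$ in
$(0,3)\setminus\{1\}$ and vanishes at $0$ and $3$. Its derivative jumps at $x=1$ by
$\kappa_*^2\lambda_\infty Y(\lambda_\infty)u_\infty(1)$. Multiplying by
$\bar u_\infty/\lambda_\infty$, we obtain
\[
\re(\lambda_\infty^{-1})\int_0^3|u_\infty'|^2+\kappa_*^2\re\lambda_\infty\int_0^3|u_\infty|^2
+\kappa_*^2\re Y(\lambda_\infty)\,|u_\infty(1)|^2=0 .
\]
Hence $u_\infty(1)=0$. Then $u_\infty$ is a nonzero multiple of $\sinh(\kappa_*\lambda_\infty x)$ on
$(0,3)$, and $\sinh(\kappa_*\lambda_\infty)=0$. As $\kappa_*=\pi/6$, this gives
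$\lambda_\infty\in6i\mathbb Z$, which contradicts $6<|\lambda_\infty|\le10$. Assertion (ii) is proved.

\smallskip
\textbf{Step 4.} \emph{The eigenvector and its simplicity.}
Let $\kappa=\kappa_c$ and $\lambda=i\Omega$. On $J$ we have $N=O(\rho)$ and $D=-1+O(\rho)$. Therefore
$\|Q+\theta^2\|_{L^1(0,\ell)}=O(\rho)$, and the eigenfunction $\phi=\chi/\chi(1)$ satisfies
$\phi=\phi_*+O(\rho)$ in $C^1([0,\ell])$. In Case II we have $\phi_*'(3)\ne0$, so
Lemma~\ref{lem-H}(i) gives
\begin{equation}\label{phiH}
\|\phi\|_{L^\infty(H)}\le C\rho,\qquad c\rho\le\delta^{-1}\int_H|\phi|^2\le C\rho .
\end{equation}
By \eqref{qw}, the eigenvector $U_1=[q_1,y_1,w_1]$ satisfies $q_1=\delta M\phi$, $y_1=\phi-q_1$, and
\begin{equation}\label{U1}
\begin{array}{ll}
\text{on }K:&q_1=\delta(i\Omega\phi+O(\delta)),\quad y_1=\phi+O(\delta),\quad w_1=O(\delta);\\[1mm]
\text{on }J:&q_1=O(\rho),\quad y_1=1+O(\rho),\quad w_1=i+O(\rho);\\[1mm]
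\text{on }H:&|q_1|+|y_1|+|w_1|\le C|\phi| .
\end{array}
\end{equation}
By \eqref{scalar}, \eqref{defR} and the Fredholm alternative, the range of $i\Omega-\cL$ is the
kernel of the functional
\begin{equation}\label{Psi}
\Psi[j,g,k]=\frac1\delta\int_0^L\phi\,\Bigl(j+i\Omega\,\frac{\mu g+\Pi k}{D}\Bigr)dx .
\end{equation}
Recall that $\delta D=i\Omega+O(\delta)$ on $K$. Up to errors $O(\rho)$, the contributions of $K$,
$J$ and $H$ to $\Psi U_1$ are thus $2iPm$, $2P^2$ and $0$. Consequently
\begin{equation}\label{PsiU1}
\Psi U_1=2iP(m-iP)+O(\rho)\ne0 .
\end{equation}
So $U_1$ is not in the range of $i\Omega-\cL$, which proves (iii).
\end{proof}

\begin{rem}\label{rem-passive}
Property \eqref{finite} and identity \eqref{id1} hold for any admissible steady state and any $\e$.
For $\lambda=i\delta\omega$ and $\xi=1-p_e^2+\omega^2$, one computes
\[
\e\re(D/N)=\e+\frac{\xi}{\xi^2+4p_e^2}.
\]
This is at least $\min(\e,W'(p_e))$ if $p_e\le1+\sqrt2$, and at least $\e-1/(4p_e)$ otherwise. If
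$\e\ge(\sqrt2-1)/4$, the minimum principle thus gives $\re M>0$ for all $x$ and all $\re\lambda\ge0$.
By \eqref{id1} and \eqref{finite}, the steady state is then linearly stable for every $\alpha$.
\end{rem}

\section{Supercritical Hopf bifurcation (proof of Theorem~\ref{thm2}(i) and (ii))}\label{SecHopf}

We use the Hopf bifurcation theorem in the following standard form. See \cite[Chapters 6 and 8]{He}
for the center manifold reduction and orbital stability, and \cite[Chapter 3]{HI} for the formula
for the cubic coefficient.

\begin{thmA}
Consider $U_s=\cL_\kappa U+\cN_\kappa(U,U)$ in a real Banach space $X$. Assume that $-\cL_\kappa$ is
the sum of a fixed sectorial operator and a bounded operator from $X^{1/2}$ to $X$, and that
$\cN_\kappa:X^{1/2}\times X^{1/2}\to X$ is bounded, bilinear and symmetric, both depending smoothly
on $\kappa$. Assume properties (i)--(iii) of Proposition~\ref{prop-spec} for some $\kappa_c$ and
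$\Omega>0$. Then a family of nonconstant periodic solutions bifurcates from $(U,\kappa)=(0,\kappa_c)$.

At $\kappa=\kappa_c$, let $U_1$ be an eigenvector for $i\Omega$, and define $U_0,U_2$ by
\[
-\cL U_0=2\cN(U_1,\bar U_1),\qquad (2i\Omega-\cL)U_2=\cN(U_1,U_1).
\]
Let $c_1$ be the complex number such that $2\cN(U_0,U_1)+2\cN(U_2,\bar U_1)-c_1U_1$ belongs to the
range of $i\Omega-\cL$. If $\re c_1<0$, then the periodic solutions exist for all $\kappa>\kappa_c$
close to $\kappa_c$ and are orbitally exponentially stable in $X^{1/2}$. They have the form
$2a\re(e^{i\omega s}U_1)+O(a^2)$, where $a\to0^+$ and $\omega\to\Omega$ as $\kappa\to\kappa_c$.
\end{thmA}

In \eqref{scaled} the parameter $\kappa$ appears in the principal part. It is moved to the lower
order terms by taking $s/\kappa^2$ as time variable. This changes neither the sign of
$\re\lambda'(\kappa_c)$ nor that of $\re c_1$. Assertions (i) and (ii) of Theorem~\ref{thm2}, with
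$\alpha_c=\kappa_c^2\delta^2L^2$, are therefore consequences of Proposition~\ref{prop-spec},
Theorem~A and the following result.

\begin{prop}\label{prop-c1}
Let $\kappa=\kappa_c$ and $\cD=\int_{K\cup H}\re M\,|\phi|^2dx$, where $M$ is evaluated at $i\Omega$.
Then $c\rho\le\cD\le C\rho$ and
\[
c_1=-\frac{2P^2}{P^2-1}\,\frac{\cD}{m-iP}+O(\rho^2).
\]
In particular, $\re c_1<0$.
\end{prop}

\begin{proof}
We write $U_n=(u_n,y_n,w_n)$ and $q_n=u_n-y_n$.

\smallskip
\textbf{Step 1.} \emph{Energy balance of the critical mode.}
By Lemma~\ref{lem-M}(i) and \eqref{reM},
\begin{equation}\label{reMK}
\re M=\delta(1+\Omega^2)+O(\delta^2)\quad\text{on }K .
\end{equation}
On $H$ we have $0.9\le\delta\re M\le1.1$. Together with \eqref{phiH}, this proves the bounds on $\cD$.
Identity \eqref{id1} with $x_1=L$ and $\lambda=i\Omega$ reads $\int_0^L\re M\,|\phi|^2=0$. Since
$\delta M|\phi|^2=q_1\bar\phi=q_1+O(\rho^2)$ on $J$, we deduce that
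\begin{equation}\label{balance}
\frac1\delta\int_J\re q_1\,dx=-\cD+O(\rho^2).
\end{equation}

\textbf{Step 2.} \emph{The mean correction $U_0$.}
Here $\lambda=0$, so $\mu=\delta$ and $D=d$. The right hand side is $[0,g_0,k_0]$, with
\[
g_0=2\re(w_1\bar q_1),\qquad k_0=-2\re(y_1\bar q_1).
\]
By \eqref{qw}--\eqref{defR} we have $u_0=0$ and
\[
q_0=-y_0=-\frac{\delta g_0+\Pi k_0}{d},\qquad w_0=\frac{(B-\Pi)g_0+(\delta+A)k_0}{d}.
\]
On $K$, \eqref{U1} gives $g_0=O(\delta^2)$, and \eqref{reMK} gives
$k_0=-2\delta\re M\,|\phi|^2+2|q_1|^2=O(\delta^2)$. On $J$ we have $g_0=O(\rho)$ and
$k_0=-2\re q_1+O(\rho^2)$. On $H$, both $g_0$ and $k_0$ are $O(\rho^2)$. Therefore
\begin{equation}\label{U0}
\begin{array}{ll}
\text{on }K:&q_0,y_0=O(\delta^3),\quad w_0=O(\delta);\\[1mm]
\text{on }J\cup H:&q_0,y_0,w_0=O(\rho);\\[1mm]
\text{on }J:&q_0=\dfrac{2P}{P^2-1}\re q_1+O(\rho^2).
\end{array}
\end{equation}

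\textbf{Step 3.} \emph{The second harmonic $U_2$.}
Here $\lambda=2i\Omega$ and the right hand side is $[0,g_2,k_2]$, with $g_2=w_1q_1$ and
$k_2=-y_1q_1$. On $K$ we have $g_2=O(\delta^2)$, $k_2=O(\delta)$ and $1/D=O(\delta)$. The function
$R$ in \eqref{defR} is thus $O(\delta^2)$ on $K$. It is $O(\rho/\delta)$ on $J$ and
$O(|\phi|^2/\delta)$ on $H$. By \eqref{phiH} we get $\|R\|_1=O(\rho)$, and
Proposition~\ref{prop-res}(ii) yields $\|u_2\|_\infty=O(\rho)$. It follows from \eqref{qw} that
\begin{equation}\label{U2}
\begin{array}{ll}
\text{on }K:&q_2=O(\delta\rho),\quad y_2=O(\rho),\quad w_2=O(\delta);\\[1mm]
\text{on }J\cup H:&q_2,y_2,w_2=O(\rho).
\end{array}
\end{equation}

\textbf{Step 4.} \emph{The cubic term.}
We have $c_1=\Psi[0,g_3,k_3]/\Psi U_1$, where
\[
g_3=w_0q_1+w_1q_0+w_2\bar q_1+\bar w_1q_2,\qquad
k_3=-(y_0q_1+y_1q_0+y_2\bar q_1+\bar y_1q_2).
\]
We estimate the three parts of the integral \eqref{Psi} by means of \eqref{U1}, \eqref{U0} and
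\eqref{U2}. On $K$ we have $g_3=O(\delta^2)$, $k_3=O(\delta)$, $\Pi=O(\delta^2)$ and
$|\delta D|\ge c$, so the contribution is $O(\delta^2)$. On $H$ we have
$|g_3|+|k_3|\le C\rho|\phi|$, so the contribution is $O(\rho^2)$ by \eqref{phiH}. On $J$,
\[
g_3=i(q_0-q_2)+O(\rho^2),\qquad k_3=-(q_0+q_2)+O(\rho^2).
\]
The second harmonic therefore cancels at leading order:
\[
\mu g_3+\Pi k_3=P(ig_3+k_3)+O(\rho^2)=-2Pq_0+O(\rho^2).
\]
Since $i\Omega\phi/D=-iP+O(\rho)$ on $J$, it follows from \eqref{U0} and \eqref{balance} that
\[
\Psi[0,g_3,k_3]=\frac{2iP^2}{\delta}\int_Jq_0\,dx+O(\rho^2)=-\frac{4iP^3}{P^2-1}\,\cD+O(\rho^2).
\]
Dividing by \eqref{PsiU1}, we obtain the formula for $c_1$. Finally $\re(m-iP)^{-1}\ge c$ and
$\cD\ge c\rho$, so $\re c_1<0$ for small $\delta$.
\end{proof}

\section{Nonconvergence for smooth data (proof of Theorem~\ref{thm2}(iii))}\label{SecSmooth}

The periodic solution has discontinuous stresses, so a small neighborhood of it in $X^{1/2}$
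contains no smooth data. As was done for steady states in \cite{NPT,NP}, we must allow large
perturbations on sets of small measure. We return to the original variables and fix $\e,f,\alpha$.
The constants may now depend on these parameters, but not on $r$.

Let $\Gamma\subset X^{1/2}$ be the periodic orbit. By the expansion in Theorem~A, $S^*$ is not
constant in time. Neither is $v^*$, since $\alpha v^*_t=S^*_x$ and $S^*(0,t)=0$. By \eqref{zbound}
and periodicity, $|\zeta^*|\le1$. Smooth data satisfying \eqref{data} can thus be obtained by
mollification.

Consider any solution $(S,\zeta)$ with data as in \eqref{data}. The set
\[
E=\{x;\ |\zeta(x,0)-\zeta^*(x,0)|>r^{1/2}\}
\]
has measure at most $r^{1/2}$. Define $\tilde\zeta=\tilde Z+i\tilde\sigma$ by
\[
\tilde\zeta_t=(i\tilde p-1)\tilde\zeta+1,\qquad \tilde p=(S+fx-\tilde\sigma)/\e,
\]
with initial value $\zeta^*(0)$ on $E$ and $\zeta(0)$ outside $E$. Then $\tilde\zeta=\zeta$ outside
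$E$, and $|\zeta|,|\tilde\zeta|\le1$. The pair $\tilde U=(S,\tilde\zeta)$ satisfies
$\dist(\tilde U(0),\Gamma)\le Cr^{1/2}$ in $X^{1/2}$. It solves \eqref{Sform} with the additional
source term
\[
G=\mathbf 1_E\,\bigl(Zp-\sigma-\tilde Z\tilde p+\tilde\sigma\bigr)
\]
in the first equation. As long as $\dist(\tilde U(t),\Gamma)\le1$, we have
$\|G(t)\|_2\le Cr^{1/4}$.

By orbital exponential stability there is a time $\tau$, larger than the period, such that the
time-$\tau$ map of \eqref{Sform} at least halves the distance to $\Gamma$ in a neighborhood of
$\Gamma$. Put $d_n=\dist(\tilde U(n\tau),\Gamma)$. If $d_n$ and $r$ are small, then on
$[n\tau,(n+1)\tau]$ the function $\tilde U$ stays within $Cr^{1/4}$ of the solution of \eqref{Sform}
with the same value at $n\tau$. This follows from the variation of constants formula and the singular
Gronwall lemma. Hence
\[
d_{n+1}\le\tfrac12d_n+Cr^{1/4}.
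\]
For small $r$, we obtain by induction that $d_n\le Cr^{1/4}$ for all $n$.

On each interval $[n\tau,(n+1)\tau]$, $\tilde U$ is therefore within $Cr^{1/4}$ of a time translate
of the periodic solution. Since $\|\sigma-\tilde\sigma\|_2\le2r^{1/4}$, the functions $v$ and $T$
are within $Cr^{1/4}$, in $L^2$, of the corresponding translates of $v^*$ and $T^*$. For small $r$,
their oscillation in $L^2$ over each of these intervals is thus bounded below by a positive
constant. This proves (iii). \qed

\section{The piston-driven flow (proof of Theorem~\ref{thm3})}\label{SecPiston}

We use the notation of Case I, but with the thinner layer $J=(1-\delta^2,1)$ and
$K=(0,1-\delta^2)$. We let $P$ vary in a small fixed neighborhood of $P_c=(1+\sqrt6/2)^{1/2}$.
Lemmas~\ref{lem-coef} and \ref{lem-M} remain valid. On $J$ we now have $\Pi=P+O(\delta^2)$ and
$A=\delta P^{-2}+O(\delta^3)$. The steady state depends smoothly on $P$ in $L^\infty$. Since
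$W'(p_e)>0$, we have $d\Phi/dP>0$, so we may take $P$ as bifurcation parameter.

The perturbation $(y,w)$ solves the last two equations of \eqref{scaled}, with $q=u-y$ and
$u=3x\int_0^1x'y(x')\,dx'$. The linearized operator is a rank one perturbation of the multiplication
by a $2\times2$ matrix with characteristic polynomial $D$. By \eqref{qw}, its Weinstein--Aronszajn
determinant is
\[
1-3\int_0^1x^2\Bigl(1-\frac ND\Bigr)dx=3\delta\,\Theta(\lambda),\qquad
\Theta(\lambda):=\int_0^1x^2M\,dx .
\]
So, in a half-plane $\re\lambda>-\gamma_0$, the spectrum consists of the zeros of $\Theta$, and the
algebraic multiplicities are the orders of these zeros \cite[Chapter IV, \S6]{Ka}.

Suppose $\Theta(\lambda)=0$ with $\re\lambda\ge0$. By Lemma~\ref{lem-M}, \eqref{active} holds
somewhere in $J$, so $c\le|\lambda|\le C$ and $\int_Kx^2M=\lambda/3+O(\delta)$. Hence
$|\int_Jx^2M|\ge c$. Since $|J|=\delta^2$, this forces $\inf_J|D|\le C\delta$. Setting
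$\omega_0=(P^2-1)^{1/2}$, we conclude that, up to conjugation, $\lambda=i\omega_0+\delta\nu$ with
$|\nu|\le C$.

For bounded $\nu$ with $\re\nu>-1/2$, we have on $J$
\[
N=1+O(\delta),\qquad D=i\delta\omega_0(2\nu+2+P^{-2})+O(\delta^2).
\]
After mapping $J$ and $K$ affinely onto $(0,1)$, we see that $\Theta(i\omega_0+\delta\nu)$ is
analytic in $(\nu,P,\delta)$ up to $\delta=0$, where it equals
\[
\frac{i\omega_0}{3}+\frac{1}{i\omega_0(2\nu+2+P^{-2})}.
\]
This function of $\nu$ has the single, simple zero
\[
\nu_0(P)=\frac12\Bigl(\frac{3}{P^2-1}-2-\frac1{P^2}\Bigr).
\]
We have $\nu_0(P_c)=0$ and $\nu_0'(P_c)<0$. By Rouché's theorem and the implicit function theorem,
for small $\delta$ one pair of simple eigenvalues crosses the imaginary axis transversally at some
$P=P_c+O(\delta)$. The rest of the spectrum then lies in a half-plane $\re\lambda\le-\gamma_1<0$.
The first part of Theorem~A, with parameter $-P$, completes the proof. \qed

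\end{document}
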